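\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\ol}{\overline}
\newcommand{\mfr}{\mathfrak}
\newcommand{\mca}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\WF}{{\rm WF}}
\newcommand{\AZ}{{\rm AZ}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Jord}{{\rm Jord}}
\newcommand{\pa}{{\rm par}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Wavefront sets for covers of classical groups]{The wavefront upper bound for genuine representations of covers of classical groups}
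\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the $n$-fold covers of split symplectic and special orthogonal $p$-adic groups, we bound the geometric wavefront set of the Aubert--Zelevinsky dual of every irreducible genuine representation in terms of Jordan blocks defined by Plancherel measures. There is no restriction on $n$, on $p$ or on the depth, and $p$ may divide $n$. We deduce the upper bound conjectured by Gao--Liu--Lo--Shahidi for these groups, for any Langlands parametrization compatible with the Langlands classification and with Plancherel measures. For tempered constituents of principal series, and hence for theta representations, no parametrization is needed. The proof uses neither types nor endoscopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ that contains the group $\mu_n$ of all $n$-th roots of unity. Let $V$ be a split symplectic or quadratic space of dimension $N$, and let $G=G(V)$ be $\Sp(V)$ or $\SO(V)$. We study the central extension
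$$\mu_n\hookrightarrow \ol G\twoheadrightarrow G$$
obtained by restricting the $n$-fold Brylinski--Deligne cover of $\SL(V)$ with $Q(\alpha^\vee)=1$. Fix $\iota:\mu_n\hookrightarrow\C^\times$. The size of an irreducible $\iota$-genuine representation $\pi\in\Irr_\iota(\ol G)$ is measured by its geometric wavefront set. Gao, Liu, Lo and Shahidi \cite{GLLS} conjectured that
\begin{equation}\label{E:conj}
\WF^{\rm geo}(\AZ(\pi))\le d^{(n)}_{BV,G}(\mca O(\phi_\pi)).
\end{equation}
Here $\AZ$ is the Aubert--Zelevinsky involution, $\mca O(\phi_\pi)$ is the nilpotent orbit of the hypothetical L-parameter of $\pi$, and $d^{(n)}_{BV,G}$ is their covering Barbasch--Vogan duality. The conjecture is stated for covers of all split groups. The covers above are the ones for which \cite{GLLS} works out the duality in types $B$, $C$ and $D$.

For $n=1$ the conjecture is due to Ciubotaru--Kim \cite{CK} and Hazeltine--Liu--Lo--Shahidi \cite{HLLS}. It is known for unipotent representations with real infinitesimal character \cite{CMBO}, and Atobe--Ciubotaru \cite{AC} treat split classical groups for large $p$ by endoscopy. For covers with $p\nmid n$, general linear groups are studied in \cite{GLLS,GWZ}. For large $p$, Karasiewicz--Okada--Wang \cite{KOW} settle the unramified theta representations, and Gao--Wang \cite{GW} prove \eqref{E:conj} for Iwahori-spherical representations with positive real Satake parameter. The last two papers work by restriction to parahoric subgroups. We take a different route, which applies to every $\pi$ and every $p$.

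\subsection{Main results}
Put $n^*=n/\gcd(n,2)$ and $x_+=\max(x,0)$. Let $\epsilon=1$ if $G$ is symplectic and $n^*$ is odd, and let $\epsilon=0$ otherwise. We record nilpotent orbits by their partitions, so the two orbits with a given very even partition are not distinguished. As explained in \S\ref{SS:dBV}, if $\lambda$ is an orbit of $G$ and $\mfr p=(p_j)$ is an orbit of $\ol G^\vee$, then $\lambda\le d^{(n)}_{BV,G}(\mfr p)$ if and only if
\begin{equation}\label{E:dual}
\lambda_1+\dots+\lambda_k\le N+\epsilon-\sum_j(p_j-n^*k)_+\qquad\text{for all }k\ge1 .
\end{equation}

In Definition \ref{D:Jord} we attach to $\pi$ a multiset $\Jord(\pi)$ of Jordan blocks, using only the Langlands data of $\pi$ and the zeros and poles of Plancherel measures. Each block $\xi$ has a width $w(\xi)\in n^*\Z_{>0}$ and a length $\ell(\xi)>0$. It stands for $w(\xi)/n^*$ parts of size $n^*\ell(\xi)$. The main theorem is unconditional.

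\begin{thm}\label{T:1}
Let $n$ and $p$ be arbitrary, and let $\pi\in\Irr_\iota(\ol G)$. Then $\Jord(\pi)$ is finite, and the partition $\lambda$ of every orbit in $\WF(\AZ(\pi))$ satisfies
$$\lambda_1+\dots+\lambda_k\le N+\epsilon-\sum_{\xi\in\Jord(\pi)}w(\xi)\,(\ell(\xi)-k)_+\qquad\text{for all }k\ge0 .$$
\end{thm}

The conjecture presupposes a local Langlands correspondence, which we do not construct. We show that two of the usual requirements on such a correspondence already imply the conjecture.

\begin{thm}\label{T:2}
Let $n$ and $p$ be arbitrary. For any assignment of L-parameters that is compatible with the Langlands classification and with Plancherel measures, in the sense of {\rm(L1)} and {\rm(L2)} in \S\ref{SS:LLC}, the inequality \eqref{E:conj} holds for every $\pi\in\Irr_\iota(\ol G)$.
\end{thm}

For a tempered constituent of a principal series, the orbit $\mca O(\phi_\pi)$ is determined by the real part of the inducing character. We then have a statement in which no parameter appears.

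\begin{thm}\label{T:3}
Let $n$ and $p$ be arbitrary. Let $\pi$ be a tempered constituent of a genuine principal series of any ramification, with real exponent $h_{\mfr p}/2$ for an orbit $\mfr p$ of $\ol G^\vee$ (see \S\ref{SS:ps}). Then $\WF^{\rm geo}(\AZ(\pi))\le d^{(n)}_{BV,G}(\mfr p)$.
\end{thm}

Taking for $\pi$ a covering Steinberg representation gives the predicted upper bound for theta representations, including the case $p\mid n$. We do not treat exceptional groups or covers of spin groups, and we do not address the equality part of the conjecture in \cite{GLLS}.

\subsection{Method}
The main case is that of a discrete series $\pi$. We lengthen its longest Jordan blocks by a large amount, which produces a discrete series $\pi_T$ of a much larger group. The wavefront set of $\AZ(\pi_T)$ dominates that of $\AZ(\pi)$. Every wavefront orbit of $\AZ(\pi_T)$ turns out to have a part of large multiplicity, so that its centralizer contains $\SL_2$. This forces an exponent of $\AZ(\pi_T)$ to take a value that depends only on the orbit. The same exponent can be read off from the Jordan blocks, and comparing the two values gives an exact identity (Proposition \ref{P:long}).

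Several ingredients are adapted from work on linear groups. Jordan blocks and their lengthening come from M\oe glin and M\oe glin--Tadi\'c \cite{Moe02,MT}. The case $k=0$ of Theorem \ref{T:1} is an analogue of M\oe glin's inequality \cite{Moe03}. The idea of letting the centralizer of a maximal orbit act on its Whittaker space in order to constrain exponents also goes back to M\oe glin \cite{Moe96}. We carry it out with the deformation of Whittaker pairs of Gomez--Gourevitch--Sahi \cite{GGS}. In \S\ref{SS:width} we use arguments of Bernstein \cite{Ber} and Tadi\'c \cite{Tad}.

\section{Preliminaries}

Representations are smooth and $\iota$-genuine. Induction and Jacquet modules are normalized, and unipotent subgroups are lifted canonically to the covers. We write $\pi'\le\pi$ if $\pi'$ is a subquotient of $\pi$. Put $\kappa=1$ if $G$ is symplectic and $\kappa=-1$ if $G$ is orthogonal. Let $\pa(b)\in\{0,1\}$ be the parity of an integer $b$.

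\subsection{Covering groups}
Let $V=X\oplus V_0\oplus X'$, where $X$ and $X'$ are dual isotropic subspaces of dimension $d$. The preimages of $\GL(X)$ and $G(V_0)$ commute, because they lie over the commuting perfect groups $\SL(X\oplus X')$ and $\SL(V_0)$. The first is the Savin cover $\ol{\GL}_d$ and the second is $\ol G(V_0)$. The usual notations $\tau_1\times\tau_2$ and $\tau\rtimes\pi$ therefore make sense. In type $D$ they involve a choice of isotropic flag, which we suppress, and $\SO_2=\GL_1$ is regarded as having no discrete series.

Let $\nu=|\det|$. Exchanging $X$ and $X'$ defines an involution $\tau\mapsto\tau^*$, with
$$(\tau\nu^x)^*=\tau^*\nu^{-x},\qquad(\tau_1\times\tau_2)^*=\tau_2^*\times\tau_1^*.$$
Thus $\tau\rtimes\pi$ and $\tau^*\rtimes\pi$ are induced from opposite parabolic subgroups, and they have the same constituents. For $\tau\in\Irr_\iota(\ol\GL_d)$, the \emph{degree} is $d(\tau)=d$. The \emph{exponent} $e(\tau)\in\R$ is such that $\tau\nu^{-e(\tau)}$ has unitary central character.

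\subsection{Covering Barbasch--Vogan duality}\label{SS:dBV}
Let $N^\vee$ be the dimension of the standard representation of $\ol G^\vee$. Given an orbit $\mfr p$ of $\ol G^\vee$, let $\mfr d$ be the partition with
$$\mfr d_1+\dots+\mfr d_k=\sum_j\min(p_j,n^*k)=N^\vee-\sum_j(p_j-n^*k)_+ .$$
By \cite[\S3]{GLLS}, $d^{(n)}_{BV,G}(\mfr p)$ is the largest partition of the type of $G$ below the partition $\mfr d'$ in the following table. A superscript $+$ adds $1$ to the largest part, and a superscript $-$ subtracts $1$ from the smallest part.
$$\begin{array}{c|ccc|cc|c}
G&\multicolumn{3}{c|}{\Sp_{2r}}&\multicolumn{2}{c|}{\SO_{2r+1}}&\SO_{2r}\\
&n\text{ odd}&n\equiv2\ (4)&4\mid n&n^*\text{ odd}&n^*\text{ even}&\\ \hline
\ol G^\vee&\SO_{2r+1}&\Sp_{2r}&\Sp_{2r}&\Sp_{2r}&\SO_{2r+1}&\SO_{2r}\\
\mfr d'&\mfr d^-&\mfr d^{+-}&\mfr d&\mfr d^+&\mfr d&\mfr d
\end{array}$$
In every column, the first $k\ge1$ parts of $\mfr d'$ add up to $\min\big(N,\,N+\epsilon-\sum_j(p_j-n^*k)_+\big)$. This proves the criterion \eqref{E:dual}.

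\subsection{Intertwining operators and segments}\label{SS:seg}
We use the theory of standard intertwining operators \cite[\S IV]{Wal}, extended to covers in \cite[\S2]{Li}. The two operators between the representations induced from opposite parabolic subgroups are rational in the unramified twist and vanish nowhere. They factor along reduced roots when the inducing representation is embedded in an induced one. Their composite is a scalar $j$, which up to a constant is the inverse of the Plancherel measure. It depends only on the supercuspidal support, and it is multiplicative over reduced roots.

A \emph{letter} is an irreducible supercuspidal representation $\xi$ of some $\ol\GL_d$, and its \emph{line} is $\xi\nu^{\R}$. We need the following facts.
\begin{enumerate}
\item[(S1)] There is a number $s=s(\xi)>0$, constant on the line of $\xi$, with the following property. Put $\xi^\pm=\xi\nu^{\pm s}$, and let $\eta$ be a letter. At $z=0$, the two operators attached to $\xi\nu^z\otimes\eta$ have simple poles if $\eta=\xi$, and are holomorphic otherwise. The scalar $j(\xi\nu^z\otimes\eta)$ has a double pole if $\eta=\xi$, a simple zero if $\eta=\xi^\pm$, and is nonzero otherwise.
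\item[(S2)] For each \emph{segment} $\Delta=\{\xi,\xi\nu^s,\dots,\xi\nu^{ks}\}$ there are irreducible representations $Z(\Delta)$ and $D(\Delta)$ whose supercuspidal Jacquet modules are the tensor products of the letters of $\Delta$, in increasing and in decreasing order respectively. The $D(\Delta)$ are the essentially square-integrable representations. Every irreducible $\tau$ embeds in some $D(\Delta_1)\times\dots\times D(\Delta_m)$ with $e(\Delta_1)\le\dots\le e(\Delta_m)$, where $e(\Delta):=e(D(\Delta))$.
\item[(S3)] If $\Delta$ and $\Delta'$ are not linked, then $Z(\Delta)\times Z(\Delta')$ is irreducible. If they are linked, it has the subquotient $Z(\Delta\cup\Delta')\times Z(\Delta\cap\Delta')$.
\end{enumerate}
This is the theory of Kaplan--Lapid--Zou \cite[\S\S6--7]{KLZ}, which has no hypothesis on $p$. It is written for Kazhdan--Patterson covers and applies also to Savin covers; see \cite[\S1.2]{GWZ} and \cite[Lemma 9.11]{Zou}. Indeed, the operators in (S1) depend only on the restriction to the special linear group, where the two families of covers agree. Statements (S2) and (S3) follow from (S1) by the formal arguments of \cite[Appendix A]{LM}.

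We recall why the zero in (S1) is simple. Otherwise, over $\C[z]/(z^2)$, the image of the operator $\xi\nu^{-z}\times\xi^+\nu^{z}\to\xi^+\nu^{z}\times\xi\nu^{-z}$ would have the non-semisimple Jacquet module $\xi^+\nu^z\otimes\xi\nu^{-z}$. But this image would be essentially square-integrable by Casselman's criterion, and hence semisimple.

\subsection{Jacquet modules and Aubert--Zelevinsky duality}
Let $\pi$ be a representation of $\ol G$ of finite length. A sequence $(\tau_1,\dots,\tau_m)$ of irreducible representations is a \emph{prefix} of $\pi$ if some $\tau_1\otimes\dots\otimes\tau_m\otimes\pi_1\ne0$ is a subquotient of the Jacquet module of $\pi$ for some isotropic flag. A \emph{word} is a prefix made of letters. For a representation of $\ol\GL_d$, a word means a supercuspidal subquotient of a Jacquet module. If $\pi$ is irreducible and has the word $(\xi_1,\dots,\xi_k)$, then $\pi\hookrightarrow\xi_1\times\dots\times\xi_k\rtimes\pi_1$ for some irreducible $\pi_1$. For the following facts in the covering case, see \cite{BJ,Li}.
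\begin{enumerate}
\item[(J1)] (Geometric lemma.) If $(\tau_i)_{i\le m}$ is a prefix of $\tau\rtimes\pi$, then $\tau_i\le\alpha_i\times\beta_i^*\times\gamma_i$ for every $i$. Here $(\gamma_i)$ is a prefix of $\pi$, and $\alpha_1\otimes\dots\otimes\alpha_m\otimes\tau'\otimes\beta_m\otimes\dots\otimes\beta_1$ occurs in a Jacquet module of $\tau$. Factors of degree zero are allowed. The words of $\tau\times\tau'$ are the shuffles of words of $\tau$ with words of $\tau'$.
\item[(J2)] An irreducible $\pi$ is a discrete series if and only if $e(\tau)>0$ for every prefix $(\tau)$. Every irreducible $\pi$ has an embedding
\begin{equation}\label{E:Lang}
\pi\hookrightarrow D(\Delta_1)\times\dots\times D(\Delta_m)\rtimes\pi_0,\qquad e(\Delta_1)\le\dots\le e(\Delta_m)\le0,
\end{equation}
with $\pi_0$ a discrete series. If $\pi$ is tempered, then all $e(\Delta_i)$ are zero.
\item[(J3)] The involution $\AZ$, with its sign removed, preserves irreducibility. It commutes with induction on constituents, and it exchanges the Jacquet modules for opposite parabolic subgroups. In particular $\AZ(D(\Delta))=Z(\Delta)$, and the words of $\AZ(\pi)$ are the sequences $(\xi_1^*,\dots,\xi_k^*)$ with $(\xi_1,\dots,\xi_k)$ a word of $\pi$.
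\end{enumerate}

\subsection{Local character expansion and wavefront sets}
Let $H$ be $\GL_d$, $G(V)$ or a Levi subgroup of one of these, with Lie algebra $\mfr h$. For $\pi\in\Irr_\iota(\ol H)$, the set $\WF(\pi)$ consists of the maximal rational nilpotent orbits that occur in the local character expansion of $\pi$. The set $\WF^{\rm geo}(\pi)$ consists of the maximal geometric orbits containing one of them. We write $\lambda\in\WF(\pi)$ if $\lambda$ is the partition of an orbit in $\WF(\pi)$.

Fix a nontrivial character $\psi$ of $F$. Let $f\in\mfr h$ have weight $-2$ for a cocharacter $S$, with weight spaces $\mfr h_i$. Choose a maximal isotropic subspace $\mfr m\subset\mfr h_1$ for the form $\omega(x,x')={\rm tr}(f[x,x'])$. Let $\pi_{S,f}$ be the space of coinvariants of $\exp(\mfr m\oplus\mfr h_{\ge2})$ with respect to the character $\psi_f(\exp x)=\psi({\rm tr}\,fx)$. The following is the theorem of M\oe glin--Waldspurger \cite{MW}, extended to $p=2$ in \cite{Var} and to covers in \cite{Pat}.
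\begin{enumerate}
\item[(W1)] The set $\WF(\pi)$ consists of the maximal orbits of those $f$ for which some $\pi_{S,f}$ is nonzero. If the orbit of $f$ lies in $\WF(\pi)$, then $\dim\pi_{S,f}$ is finite, nonzero and independent of $S$.
\end{enumerate}
The wavefront set of an induced representation is obtained by induction of orbits, by the formula for induced characters; see \cite[II.1.3]{MW}, and \cite{GLLS,GW} for covers. We use this in the following form, where partitions are added row by row.
\begin{enumerate}
\item[(W2)] If $\pi\le\tau_1\times\dots\times\tau_m\rtimes\pi_0$ and $\lambda\in\WF(\pi)$, then $\lambda\le\lambda^0+2\sum_i\lambda^i$ for some $\lambda^0\in\WF(\pi_0)$ and $\lambda^i\in\WF(\tau_i)$. If $\tau_1\times\dots\times\tau_m$ has a generic constituent, then every $\tau_i$ is generic.
\end{enumerate}

\section{Exponents attached to a wavefront orbit}

\subsection{A formula for the exponent}
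Let $\mfr h^f$ be the centralizer of $f$ in $\mfr h$. For a subspace $\mfr v\subset\mfr h$ stable under $a\in\ol H$, put $|a|_{\mfr v}=|\det({\rm Ad}(a)|\mfr v)|$.

\begin{prop}\label{P:exp}
Let $\pi\in\Irr_\iota(\ol H)$, and let $f$ lie in an orbit of $\WF(\pi)$. Let $\gamma$ be an $\mfr{sl}_2$-triple with nilnegative element $f$ and neutral element $h$. Let $y$ be a cocharacter that centralizes $\gamma$, and let $P=LU$ be the parabolic subgroup on whose Lie algebra $y$ has nonnegative weights.
\begin{enumerate}
\item[(i)] The Jacquet module of $\pi$ for $P$ has an irreducible subquotient $\pi_L$ with $(\pi_L)_{h,f}\ne0$.
\item[(ii)] Suppose that $y$ extends to a homomorphism $\SL_2\to H$ that centralizes $\gamma$. Let $a$ be a lift of $y(x)$ with $x\in F^{\times n}$. Then $a$ acts on any such $\pi_L$ by a scalar of absolute value $|a|_{\mfr u\cap\mfr h^f}^{-1/2}$.
\end{enumerate}
\end{prop}

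\begin{proof}
Let $\mfr h(i,j)$ be the space of $h$-weight $i$ and $y$-weight $j$. The form $\omega$ pairs $\mfr h(i,j)$ with $\mfr h(2-i,-j)$. Its radical $\mfr h^f$ lies in the weights $i\le0$. Fix a Lagrangian subspace $\mfr m\subset\mfr h(1,0)$. For real $t>0$ put
$$\mfr v_t=\mfr m\oplus\bigoplus_{i+tj>1}\mfr h(i,j),$$
and let $E_t$ be the space of $(\exp\mfr v_t,\psi_f)$-coinvariants of $\pi$. These data change at only finitely many values of $t$.

For small $t$ we have $E_t=\pi_{h,f}$. For a large integer $t$ we have $E_t=\pi_{h+ty,f}$, and this is the $(h,f)$-quotient of the unnormalized Jacquet module. By (W1), these two spaces have the same finite nonzero dimension. Part (i) follows by exactness.

For (ii), note that $a$ is central in $\ol L$. Let $\tilde E_t$ be the space $E_t$ with the action of $a$ multiplied by $|a|_{\mfr v_t}^{-1/2}|a|_{\mfr v_t\cap\mfr h^f}^{1/2}$. We use the following consequence of the Stone--von Neumann theorem. A smooth representation of a Heisenberg group with central character $\psi$ has the form $\Omega\otimes E$, with $\Omega$ irreducible. Suppose that $a$ acts compatibly and preserves a polarization $\mfr l_1\oplus\mfr l_2$. Let $a$ act unitarily on $\Omega$, which defines its action on $E$. In the Schr\"odinger model, the coinvariants of $\mfr l_1$ and $\mfr l_2$ are given by evaluation at $0$ and by integration. Hence
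\begin{equation}\label{E:SvN}
(\Omega\otimes E)_{\mfr l_i}\otimes|a|_{\mfr l_i}^{-1/2}\simeq E\qquad(i=1,2).
\end{equation}

Now fix $t$, and let $\mfr w^\pm$ be the sum of the spaces $\mfr h(i,j)$ with $i+tj=1$ and $\pm j>0$. If $t_-<t<t_+$ are close to $t$, then $\mfr v_{t_\pm}=\mfr v_t\oplus\mfr w^\pm$. On $\mfr w^-$ we have $i>1$, so the radical of $\omega$ on $\mfr w^+\oplus\mfr w^-$ is $\mfr r=\mfr w^+\cap\mfr h^f$. Choose a $y$-stable complement $\mfr w'$ to $\mfr r$ in $\mfr w^+$. The $\psi_f$-coinvariants of $\exp(\mfr v_t\oplus\mfr r)$ form a representation of the Heisenberg group of $\mfr w^-\oplus\mfr w'$. Its $\mfr w^-$-coinvariants are a quotient of $E_{t_-}$, and its $\mfr w'$-coinvariants are $E_{t_+}$. So \eqref{E:SvN} gives an $a$-equivariant surjection $\tilde E_{t_-}\to\tilde E_{t_+}$.

For small $t$ we have $\mfr v_t\cap\mfr h^f=0$. Moreover $a$ has determinant $1$ on each $h$-weight space $\mfr h_i$, because $\SL_2$ acts on it. By \eqref{E:SvN}, $\tilde E_t$ is then the multiplicity space $E$ for the Heisenberg group of $\mfr h_1$. Through the Weil representation, a finite cover of $\SL_2(F)$ acts smoothly on this finite-dimensional space. The kernel of the action is open and normal, so it contains all unipotent elements and has finite index. Hence the eigenvalues of $a$ on $\tilde E_t$ have absolute value $1$. By the surjections above, the same holds for large $t$. In that range $|a|_{\mfr v_t}=\delta_P(a)$ and $\mfr v_t\cap\mfr h^f=\mfr u\cap\mfr h^f$, which proves (ii).
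\end{proof}

We write $S_b$ for the irreducible representation of $\SL_2$ of dimension $b$.

\begin{cor}\label{C:exp}
Let $\pi\in\Irr_\iota(\ol G)$ and $\lambda\in\WF(\pi)$. Suppose that $b$ occurs at least $2m+4$ times in $\lambda$, where $m\ge1$. Then $\pi$ has a prefix made of $m$ generic representations of degree $b$. It also has a prefix $(\tau)$ with $\tau$ generic of degree $b$ and
\begin{equation}\label{E:exp}
-2b\,e(\tau)=\sum_i\min(b,\lambda_i)-b+\kappa\,\pa(b).
\end{equation}
\end{cor}

\begin{proof}
Under $\gamma$ we have $V=\bigoplus_c M_c\otimes S_c$, where each $M_c$ is a symplectic or quadratic space. The space $M_b$ has Witt index at least $m$. Let $y$ have distinct positive weights on $m$ independent, mutually orthogonal isotropic lines of $M_b$, the opposite weights on dual lines, and weight zero elsewhere. Then $L=\GL_b^m\times G(V_0)$, and $f$ is regular in each $\GL_b$. So Proposition \ref{P:exp}(i) gives the first assertion.

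Now use a single line, so that $P$ is the stabilizer of a subspace $X\simeq S_b$. We may take $y$ to come from a subgroup $\Sp_2$ or $\SO_3$ of the isometry group of $M_b$. The algebra $\mfr u$ is the sum of ${\rm Hom}(V_0,X)$ and of ${\rm Sym}^2X$ (if $\kappa=1$) or $\wedge^2X$ (if $\kappa=-1$). The centre of $\GL(X)$ acts on these two summands with weights $1$ and $2$. They meet $\mfr h^f$ in dimensions
$$\sum_i\min(b,\lambda_i)-2b\qquad\text{and}\qquad\tfrac12\big(b+\kappa\,\pa(b)\big).$$
Thus \eqref{E:exp} follows from Proposition \ref{P:exp}(ii).
\end{proof}

\subsection{The width of a letter}\label{SS:width}

\begin{lm}\label{L:Ber}
Let $\tau\in\Irr_\iota(\ol\GL_m)$ be unitarizable. Suppose that $\tau_1\otimes\tau_2$ is an irreducible subquotient of a proper Jacquet module of $\tau$, with $\tau_2$ generic. Then $e(\tau_1)\ge-1/2$.
\end{lm}

\begin{proof}
Let $P_i=\GL_{i-1}\ltimes U_i$ be the mirabolic group, where $U_i=F^{i-1}$. Let $E$ be a smooth unitarizable representation of $\ol P_i$. We make two observations.

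First, let $\psi_i$ be the standard nontrivial character of $U_i$, whose stabilizer in $\GL_{i-1}$ is $P_{i-1}$. The spectral measure of $v\in E$ on the dual of $U_i$ is invariant under an open subgroup of $\GL_{i-1}$. Near $\psi_i$ it is therefore $c(v)$ times a fixed Haar measure. The function $c$ is a positive semidefinite Hermitian form whose null space is the kernel of $E\to E_{U_i,\psi_i}$. For $g\in\ol P_{i-1}$ we have $c(gv)=\nu(g)c(v)$. Hence $E_{U_i,\psi_i}\otimes\nu^{-1/2}$ is unitarizable.

Second, let $a$ lift a scalar $x\in\GL_{i-1}$ with $|x|<1$, and let $v\in E$ map to an eigenvector of $a$ in $E_{U_i}$ with eigenvalue $z$. Write ${\rm av}_\Lambda$ for the average over a large lattice $\Lambda\subset U_i$. Then
$$|z|\,\|{\rm av}_\Lambda v\|=\|{\rm av}_\Lambda av\|=\|{\rm av}_{x^{-1}\Lambda}v\|\le\|{\rm av}_\Lambda v\|\ne0,$$
so that $|z|\le1$.

Let $b=d(\tau_2)$. Apply the first observation $b-1$ times to $\tau$, and then apply the second with $x\in F^{\times n}$. Since $\tau_2$ is generic, one of the eigenvalues has absolute value $\nu(a)^{e(\tau_1)+b/2-(b-1)/2}$. The lemma follows.
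\end{proof}

The \emph{width} of a letter $\xi$ is $w(\xi)=d(\xi)/s(\xi)$. For $p\nmid n$, the next result is contained in \cite{Zou,GWZ}.

\begin{prop}\label{P:width}
For every letter $\xi$, the number $1/s(\xi)$ is an integer and $w(\xi)$ is a multiple of $n^*$. If $\Delta$ is a segment on the line of $\xi$, then all parts of any $\lambda\in\WF(Z(\Delta))$ are at most $w(\xi)$. In particular, a generic $Z(\Delta)$ has degree at most $w(\xi)$.
\end{prop}

\begin{proof}
Write $d=d(\xi)$ and $s=s(\xi)$. Let $Z_k$ be the representation $Z(\Delta)$ for the segment on this line with $k$ letters and exponent $0$. It is Hermitian, because its Hermitian dual has the same word.

We show by induction that $Z_k$ is unitarizable. This is clear for $k=1$. Assume it for $k$. By (S3), the Hermitian representations $Z_k\nu^x\times Z_k\nu^{-x}$ are irreducible for $0\le x<s/2$, so they form a complementary series. The irreducible subquotient $Z_{k+1}\times Z_{k-1}$ at the end point is therefore unitarizable. Its invariant form is induced from the form on $Z_{k+1}\otimes Z_{k-1}$, so the latter is definite. This completes the induction.

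A Jacquet module of $Z_{k+1}$ equals $Z_1\nu^{-ks/2}\otimes Z_k\nu^{s/2}$. By Lemma \ref{L:Ber}, if $Z_k$ is generic then $ks\le1$. By Proposition \ref{P:exp}(i), every part of any $\lambda\in\WF(Z(\Delta))$ has the form $dk$ with $Z_k$ generic. So there is a largest $k_0\ge1$ with $Z_{k_0}$ generic, and all these parts are at most $b=dk_0$.

The representation $Z_{2k_0}$ has the generic Jacquet module $Z_{k_0}\nu^{-k_0s/2}\otimes Z_{k_0}\nu^{k_0s/2}$. By (W1) and the bound on parts, its wavefront orbit is $(b,b)$. Apply Proposition \ref{P:exp}(ii) to the group $\SL_2$ in the centralizer of this orbit. The space $\mfr u\cap\mfr h^f$ has dimension $b$ and weight $2$, so we get $|x|^{-bk_0s}=|x|^{-b}$. Hence $k_0s=1$ and $b=w(\xi)$.

Finally, the orbit $(b,b)$ is even. So the pull-back of the cover to this $\SL_2(F)$ acts genuinely on the nonzero finite-dimensional space $(Z_{2k_0})_{h,f}$. This pull-back has $Q(\alpha^\vee)=2b$. Its unipotent elements act trivially, and hence so do the Steinberg symbols $(x,x')_n^{2b}$. Thus $n\mid2b$, that is, $n^*\mid b$.
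\end{proof}

\section{Jordan blocks of genuine representations}

\subsection{Definition and positivity}
For a letter $\xi$ and $\pi\in\Irr_\iota(\ol G)$, put
$$\ell(\xi)=2e(\xi)+s(\xi),\qquad o_\pi(\xi)={\rm ord}_{z=0}\,j(\xi\nu^z\otimes\pi),\qquad J_\pi(\xi)=\sum_{i\ge1}o_\pi(\xi\nu^{is(\xi)}).$$
The function $o_\pi$ has finite support on each line, and $o_\pi(\xi^+)=J_\pi(\xi)-J_\pi(\xi^+)$.

If $\pi\le\eta\rtimes\pi_1$ for a letter $\eta$, then up to a constant
$$j(\xi\nu^z\otimes\pi)=j(\xi\nu^z\otimes\eta)\,j(\xi\nu^z\otimes\pi_1)\,j(\xi\nu^z\otimes\eta^*).$$
By (S1), the contribution of the first factor to $J_\pi(\xi)$ telescopes to $1$ if $\eta=\xi$, to $-1$ if $\eta=\xi^+$, and to $0$ otherwise. Therefore, if $\pi\le\eta_1\times\dots\times\eta_k\rtimes\pi_1$ and ${\sf m}$ denotes multiplicity in the multiset $\{\eta_1,\eta_1^*,\dots,\eta_k,\eta_k^*\}$, then
\begin{equation}\label{E:upd}
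J_\pi(\xi)=J_{\pi_1}(\xi)+{\sf m}(\xi)-{\sf m}(\xi^+).
\end{equation}

\begin{lm}\label{L:word}
Let $\pi$ be a discrete series. If a word of $\pi$ contains a letter of exponent $-a\le0$, then it contains a letter with exponent in $(a,a+1]$.
\end{lm}

\begin{proof}
The word is a word of some $\tau$ such that $(\tau)$ is a prefix of $\pi$. Embed $\tau$ as in (S2). Then $(D(\Delta_1))$ is a prefix of $\pi$, so all $e(\Delta_i)$ are positive. The segment $\Delta_i$ containing the given letter therefore contains a letter of exponent greater than $a$. Its step is at most $1$ by Proposition \ref{P:width}.
\end{proof}

Let $k_\pi(\xi)$ be the largest $k\ge0$ such that $(\xi,\dots,\xi)$, with $k$ entries, is a word of $\pi$.

\begin{prop}\label{P:pos}
If $\pi$ is a discrete series and $\ell(\xi)>0$, then $J_\pi(\xi)\ge k_\pi(\xi)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{E:ord}
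o_\pi(\zeta)\ge-k_\pi(\zeta)\qquad\text{for every letter $\zeta$ with }e(\zeta)>0 .
\end{equation}
The operator $A(z):\zeta\nu^z\rtimes\pi\to\zeta^*\nu^{-z}\rtimes\pi$ converges at $z=0$. Let $A'(z)$ be the operator in the other direction. Write $\pi\hookrightarrow\zeta^{\times k}\rtimes\pi_1$ with $k=k_\pi(\zeta)$, so that $(\zeta)$ is not a word of $\pi_1$. Then $A'(z)$ is the restriction of a product of the following operators.
\begin{itemize}
\item There are $k$ operators for $\zeta\nu^z\otimes\zeta^*$. They are holomorphic at $0$.
\item There is one operator for $\zeta\nu^z\otimes\pi_1$. By (J1), the word $(\zeta)$ occurs in $\zeta^*\rtimes\pi_1$ only through the open cell, so this operator is holomorphic at $0$.
\item There are $k$ operators for $\zeta\nu^z\otimes\zeta$. Each has a simple pole.
\end{itemize}
This proves \eqref{E:ord}.

We now argue by induction on $\dim V$. Suppose first that $k=k_\pi(\xi)\ge1$, so that $e(\xi)>0$. Write $\pi\hookrightarrow\xi^{\times k}\rtimes\pi_1$, and embed $\pi_1$ as in \eqref{E:Lang}. By \eqref{E:upd}, $J_\pi(\xi)$ is the sum of $J_{\pi_0}(\xi)\ge0$, of $k$, and of the contributions of the segments $\Delta_i$ and $\Delta_i^*$. A segment contributes negatively only if its lowest letter is $\xi^+$. Such a segment must be some $\Delta_i^*$, and then $e(\Delta_1)\le e(\Delta_i)<-e(\xi)$. In that case consider the word of $\pi$ formed by $k$ copies of $\xi$ followed by the letters of $\Delta_1$. If $-a$ is its lowest exponent, then all its exponents are less than $a$. This contradicts Lemma \ref{L:word}. Hence $J_\pi(\xi)\ge k$.

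If $k_\pi(\xi)=0$, we use descending induction along $\xi\nu^{s\Z}$. The assertion is trivial when $e(\xi)$ is large. By \eqref{E:ord},
$$J_\pi(\xi)=o_\pi(\xi^+)+J_\pi(\xi^+)\ge-k_\pi(\xi^+)+k_\pi(\xi^+)=0 .$$
This completes the proof.
\end{proof}

\begin{dfn}\label{D:Jord}
For a discrete series $\pi$, let $\Jord(\pi)$ be the multiset in which each letter $\xi$ with $\ell(\xi)>0$ occurs $J_\pi(\xi)$ times. For general $\pi$, choose an embedding \eqref{E:Lang}, and let $\Jord(\pi)$ consist of $\Jord(\pi_0)$ together with two copies of each $\Delta_i$. The width $w(\Delta)$ of a segment is the width of its letters, and its length is $\ell(\Delta)=d(D(\Delta))/w(\Delta)$.
\end{dfn}

By Proposition \ref{P:pos}, \emph{the first letter of any word of a discrete series $\pi$ belongs to $\Jord(\pi)$}. The multiset $\Jord(\pi)$ has finitely many elements on each line.

\subsection{Lengthening the blocks}
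We say that a letter $\eta$ is \emph{related} to $\xi$ if it lies on the line of $\xi$ or of $\xi^*$.

\begin{lm}\label{L:raise}
Let $\pi$ be a discrete series and let $\xi\in\Jord(\pi)$. Suppose that no $\eta\in\Jord(\pi)$ related to $\xi$ satisfies $e(\xi)<e(\eta)\le e(\xi^+)$. Then every irreducible subrepresentation $\pi'$ of $\xi^+\rtimes\pi$ is a discrete series, and $\Jord(\pi')=\Jord(\pi)-\{\xi\}+\{\xi^+\}$.
\end{lm}

\begin{proof}
Put $\zeta=\xi^+$, so that $e(\zeta)>0$. Suppose that $\pi'$ is not a discrete series. By \eqref{E:Lang}, it has a word that lists a segment $\Delta$ with $e(\Delta)\le0$ in decreasing order. By (J1), this word is obtained from a word of $\pi$ by inserting at most one letter, equal to $\zeta$ or $\zeta^*$. By Lemma \ref{L:word}, the last letter does not come from $\pi$. It is therefore $\zeta^*$.

Suppose that $\Delta$ has more than one letter, and let $\eta$ be the first. Then $\eta\in\Jord(\pi)$. From $e(\Delta)\le0$ we get $e(\eta)\le e(\zeta)$. On the other hand $\Delta-\{\zeta^*\}$ is a word of $\pi$ with lowest exponent $-e(\xi)$, so (J2) gives $e(\eta)>e(\xi)$. This contradicts the hypothesis. Hence $(\zeta^*)$ is a word of $\pi'$.

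Let $A(z)$ and $A'(z)$ be as in the proof of Proposition \ref{P:pos}. By (J1), the word $(\zeta^*)$ occurs in $I=\zeta\rtimes\pi$ with multiplicity one. It occurs in the image of $A(0)$, which is the unique irreducible quotient of $I$. So $\pi'$ maps onto this quotient, and it follows that $I=\pi'$. Thus $A(0)$ is bijective. Since $o_\pi(\zeta)=J_\pi(\xi)>0$, the operator $A'(z)=j(\zeta\nu^z\otimes\pi)A(z)^{-1}$ vanishes at $z=0$. This is impossible, so $\pi'$ is a discrete series.

The formula for $\Jord(\pi')$ follows from \eqref{E:upd}, because $\ell(\zeta^*)=-\ell(\xi)<0$.
\end{proof}

Let $\pi$ be a discrete series. A finite submultiset $\mca R\subset\Jord(\pi)$ is called \emph{upper} if $e(\eta)\le e(\xi)$ whenever $\xi\in\mca R$ and $\eta\in\Jord(\pi)-\mca R$ are related. List such an $\mca R$ as $\xi_1,\dots,\xi_l$ with $e(\xi_1)\ge\dots\ge e(\xi_l)$, and write $s_j=s(\xi_j)$ and $w_j=w(\xi_j)$. For an integer $T>l$ put
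$$\Delta_j=\{\xi_j\nu^{s_j},\ \xi_j\nu^{2s_j},\ \dots,\ \xi_j\nu^{T-j}\}.$$
This is a segment because $1/s_j$ is an integer. Its degree is $(T-j)w_j$.

\begin{prop}\label{P:tower}
There is a discrete series $\pi_T\hookrightarrow D(\Delta_l)\times\dots\times D(\Delta_1)\rtimes\pi$.
\end{prop}

\begin{proof}
We start from $\pi^{(0)}=\pi$ and construct discrete series $\pi^{(j)}\hookrightarrow D(\Delta_j)\rtimes\pi^{(j-1)}$ such that $\Jord(\pi^{(j)})$ is obtained from $\Jord(\pi^{(j-1)})$ by replacing $\xi_j$ with $\xi_j\nu^{T-j}$.

A block of $\pi^{(j-1)}$ related to $\xi_j$ has exponent at most $e(\xi_j)$, unless it has already been replaced. In that case its exponent is greater than $e(\xi_j)+T-j$. So Lemma \ref{L:raise} can be applied once for each letter of $\Delta_j$. This yields a discrete series $\pi^{(j)}$ with the required blocks. It embeds in $\tau\rtimes\pi^{(j-1)}$ for some irreducible $\tau$ with supercuspidal support $\Delta_j$.

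The only letter of $\Delta_j$ in $\Jord(\pi^{(j)})$ is the highest one, so every word of $\tau$ begins with it. In an embedding of $\tau$ as in (S2), the segments partition $\Delta_j$, and the lowest of them comes first. Hence there is only one segment, and $\tau=D(\Delta_j)$.
\end{proof}

\section{Geometric wavefront sets for $\Irr_\iota(\ol G)$}

\subsection{An equality for long blocks}
We keep the notation of Proposition \ref{P:tower}, with $l\ge1$. Put
$$w=\sum_jw_j,\qquad M=\sum_jw_j\,\ell(\xi_j),\qquad N_T=N+2\sum_j(T-j)w_j .$$
Let $\sigma=\AZ(\pi)$ and $\sigma_T=\AZ(\pi_T)$.

\begin{prop}\label{P:long}
If $T$ is sufficiently large, then every $\lambda\in\WF(\sigma_T)$ satisfies
$$\sum_i(\lambda_i-w)_+=N-M+\kappa\,\pa(w).$$
\end{prop}

\begin{proof}
All implied constants are independent of $T$ and $\lambda$. By (J3),
\begin{equation}\label{E:sT}
\sigma_T\le Z(\Delta_l^*)\times\dots\times Z(\Delta_1^*)\rtimes\sigma .
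\end{equation}

\emph{Step 1: short prefixes.} Let $c$ bound the absolute values of the exponents of the $\xi_j$ and of all letters in words of $\sigma$. Let $(\tau_1,\dots,\tau_m)$ be a prefix of $\sigma_T$ of total degree at most $T/4$. By (J1) and \eqref{E:sT},
\begin{equation}\label{E:ab}
\tau_i\le\alpha_{1,i}\times\dots\times\alpha_{l,i}\times\beta_i .
\end{equation}
Here $\alpha_{j,1},\dots,\alpha_{j,m}$ are the representations $Z(\cdot)$ of consecutive pieces of $\Delta_j^*$, possibly empty, starting from its lowest letter. The letters of the $\beta_i$ come from a word of $\sigma$ and from a lowest piece of each $\Delta_j$. So the letters of the $\alpha_{j,i}$ have exponents in $[-T-O(1),\,-3T/4+O(1)]$, and those of the $\beta_i$ have exponents in $[-c,\,T/4+O(1)]$.

Suppose that some letter has exponent $a>c$. By Lemma \ref{L:word} and (J3), another letter has exponent in $[-a-1,-a)$. For large $T$, this interval meets neither of the two ranges. Hence all exponents are at most $c$, and
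\begin{equation}\label{E:C}
\sum_id(\beta_i)\le C:=N+\lceil c+1\rceil w .
\end{equation}
Moreover, if $\tau_i$ is generic, then (W2) and Proposition \ref{P:width} give
\begin{equation}\label{E:gen}
d(\alpha_{j,i})\le w_j\qquad\text{for all }j.
\end{equation}

\emph{Step 2: few parts exceed $w$.} By \eqref{E:sT}, (W2) and Proposition \ref{P:width}, all parts of $\lambda$ are at most $N+2w$. Call $b$ \emph{frequent} if it occurs at least $2C+6$ times in $\lambda$. The parts that are not frequent add up to $O(1)$.

If $b$ is frequent, then Corollary \ref{C:exp} gives a prefix made of $C+1$ generic representations of degree $b$. Step 1 applies to it when $T$ is large. By \eqref{E:C}, some $\beta_i$ has degree zero. Then \eqref{E:ab} and \eqref{E:gen} give $b\le w$.

\emph{Step 3: almost all parts equal $w$.} The size of $\lambda$ is $N_T=2wT+O(1)$, so frequent numbers exist. Let $b$ be the smallest one, and take $\tau$ as in \eqref{E:exp}. By Step 1 we have $e(\tau)\ge-T-O(1)$, and so
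$$\sum_i\min(b,\lambda_i)\le2bT+O(1).$$
Hence $\lambda$ has at most $2T+O(1)$ parts. These parts add up to $2wT+O(1)$, and those greater than $w$ contribute $O(1)$. It follows that all but $O(1)$ of them are equal to $w$. In particular $w$ is frequent, and $\sum_i\min(w,\lambda_i)=2wT+O(1)$.

\emph{Step 4: comparison of exponents.} Take $\tau$ as in \eqref{E:exp} with $b=w$. By Step 3, $w\,e(\tau)=-wT+O(1)$. Apply \eqref{E:ab} to the prefix $(\tau)$. If $\beta_1$ had positive degree, we would have $w\,e(\tau)\ge-(w-1)T-O(1)$, which is false for large $T$. So $\beta_1$ has degree zero, and \eqref{E:gen} forces $d(\alpha_{j,1})=w_j$ for every $j$.

Thus $\alpha_{j,1}$ consists of the lowest $1/s_j$ letters of $\Delta_j^*$, and
$$e(\alpha_{j,1})=-e(\xi_j)-(T-j)+\tfrac12(1-s_j).$$
Multiplying by $-2w_j$ and summing over $j$, we get
$$-2w\,e(\tau)=N_T-N+M-w .$$
By \eqref{E:exp}, this means that $\sum_i\min(w,\lambda_i)=N_T-N+M-\kappa\,\pa(w)$. Subtracting this from $\sum_i\lambda_i=N_T$ proves the proposition.
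\end{proof}

\subsection{Proof of Theorem \ref{T:1}}
Suppose first that $\pi$ is a discrete series. Let $\lambda\in\WF(\sigma)$, and let $\mca R$ be a nonempty upper multiset. By Proposition \ref{P:tower} and (J3), some Jacquet module of $\sigma_T$ has a subquotient of the form $\tau\otimes\sigma$. A degenerate Whittaker quotient of this Jacquet module is also one of $\sigma_T$. By (W1), there is therefore $\lambda'\in\WF(\sigma_T)$ with $\lambda'\ge\lambda\cup(1,\dots,1)$. For large $T$ and every $k\ge0$, Proposition \ref{P:long} gives
$$\lambda_1+\dots+\lambda_k\le\lambda'_1+\dots+\lambda'_k\le kw+\sum_i(\lambda'_i-w)_+=N+\kappa\,\pa(w)-(M-kw).$$
Since $n^*\mid w$, we have $\kappa\,\pa(w)\le\epsilon$. Hence
\begin{equation}\label{E:R}
\lambda_1+\dots+\lambda_k\le N+\epsilon-\sum_{\xi\in\mca R}w(\xi)(\ell(\xi)-k).
\end{equation}
This also holds trivially when $\mca R$ is empty.

Every $\xi\in\Jord(\pi)$ is the last element of some upper multiset, and removing it leaves an upper multiset. By Proposition \ref{P:long} the number $M$ is always an integer, so $w(\xi)\ell(\xi)$ is a positive integer. Every finite submultiset of $\Jord(\pi)$ lies in an upper one, so \eqref{E:R} with $k=0$ shows that $\Jord(\pi)$ is finite. For given $k$, the blocks with $\ell(\xi)>k$ form an upper multiset. For this choice, \eqref{E:R} is the desired inequality.

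Now let $\pi$ be arbitrary, and embed it as in \eqref{E:Lang}. Then
$$\AZ(\pi)\le Z(\Delta_1)\times\dots\times Z(\Delta_m)\rtimes\AZ(\pi_0).$$
Let $d_i$ be the degree of $Z(\Delta_i)$. By Proposition \ref{P:width}, the first $k$ parts of any $\lambda^i\in\WF(Z(\Delta_i))$ add up to at most
$$\min\big(d_i,\,k\,w(\Delta_i)\big)=d_i-w(\Delta_i)\,(\ell(\Delta_i)-k)_+ .$$
The theorem for $\pi$ now follows from (W2) and the theorem for $\pi_0$. \qed

\subsection{Proof of Theorem \ref{T:2}}\label{SS:LLC}
As in \cite[\S2.3]{GLLS}, we split the L-groups by a distinguished character. We view parameters as representations of $W_F\times\SL_2(\C)$ through the standard representation. The dual group of $\ol\GL_d$ is $\GL_d(\C)$, and twisting by $\nu^z$ corresponds to twisting by $|\cdot|^{u}$ with $u=n^*z$. Put
$$\Gamma(u,\phi)=\frac{L(1-u,\phi^\vee)\,L(1+u,\phi)}{L(u,\phi)\,L(-u,\phi^\vee)} .$$
Up to a nonzero constant, this is $\gamma(u,\phi,\psi)\,\gamma(-u,\phi^\vee,\ol\psi)$. The two requirements are as follows.
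\begin{enumerate}
\item[(L1)] For $\pi$ as in \eqref{E:Lang}, we have $\phi_\pi=\phi_{\pi_0}\oplus\bigoplus_i(\phi_{D(\Delta_i)}\oplus\phi_{D(\Delta_i)}^\vee)$, and $\phi_{\pi_0}$ is bounded on $W_F$. The parameter of $D(\Delta)$ is irreducible, say $\varrho\otimes S_a$, and the letters of $\Delta$ have parameters of the form $\varrho|\cdot|^x\otimes S_m$. For every bounded irreducible representation $\varrho$ of $W_F$, some unitary letter has a parameter of the form $\varrho\otimes S_m$.
\item[(L2)] (Langlands' formula for the Plancherel measure.) Let $\rho$ be a unitary letter and let $\pi_0$ be a discrete series. For real $z>0$, the functions $j(\rho\nu^z\otimes\rho)^{-1}$ and $j(\rho\nu^z\otimes\pi_0)^{-1}$ have the same zeros and poles, with multiplicity, as
$$\Gamma(u,\phi_\rho\otimes\phi_\rho^\vee)\qquad\text{and}\qquad\Gamma(u,\phi_\rho\otimes\phi_{\pi_0}^\vee)\,\Gamma(2u,\mathbf r\circ\phi_\rho)$$
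respectively. Here $\mathbf r={\rm Sym}^2$ if $\ol G^\vee$ is symplectic, and $\mathbf r=\wedge^2$ if it is orthogonal.
\end{enumerate}

The function $\Gamma(u,S_c)$ has its real poles at $\pm(c+1)/2$ and its real zeros at $\pm(c-1)/2$. If $\varrho'$ is nontrivial, bounded and irreducible, then $\Gamma(u,\varrho'\otimes S_c)$ has no real zeros or poles. By the Clebsch--Gordan formula, on $u>0$ the function $\Gamma(u,S_m\otimes S_b)$ has only a simple pole at $(b+m)/2$ and, if $b\ne m$, a simple zero at $|b-m|/2$.

Let $\rho$ be a unitary letter with $\phi_\rho=\varrho\otimes S_m$. Comparing the first function in (L2) with (S1), we get
$$s(\rho)=m/n^*,\qquad w(\rho)=n^*\dim\varrho .$$
Consequently, a segment $\Delta$ with $\phi_{D(\Delta)}=\varrho\otimes S_a$ has $w(\Delta)=n^*\dim\varrho$ and $\ell(\Delta)=a/n^*$.

Next let $\varrho\otimes S_a$ be an irreducible summand of $\phi_{\pi_0}$, and choose $\rho$ for $\varrho$ as in (L1). Put $\xi=\rho\nu^{(a-m)/2n^*}$, so that again $w(\xi)=n^*\dim\varrho$ and $\ell(\xi)=a/n^*$. By definition, $J_{\pi_0}(\xi)$ is the sum of the orders of the poles of the second function in (L2) at the points
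$$u=\tfrac12(a-m)+im,\qquad i\ge1 .$$
All these points exceed $m/2$. The factor $\Gamma(2u,\mathbf r\circ\phi_\rho)$ contributes nothing there, since it involves only $S_c$ with $c\le2m-1$. A summand $\varrho\otimes S_b$ of $\phi_{\pi_0}$ contributes a pole if $b\in a+2m\Z_{\ge0}$, and a zero if $b\in a+2m\Z_{>0}$. Other summands contribute nothing. So $J_{\pi_0}(\xi)$ is the multiplicity of $\varrho\otimes S_a$ in $\phi_{\pi_0}$, and distinct summands give distinct letters $\xi$.

Let $\mfr p$ be the partition of $\mca O(\phi_\pi)$. A summand $\varrho\otimes S_a$ of $\phi_\pi$ accounts for $\dim\varrho$ parts equal to $a$. We have thus shown that
\begin{equation}\label{E:cmp}
\sum_{\xi\in\Jord(\pi)}w(\xi)(\ell(\xi)-k)_+\ \ge\ \sum_j(p_j-n^*k)_+\qquad\text{for all }k\ge1 .
\end{equation}
Theorem \ref{T:1} and the criterion \eqref{E:dual} now give \eqref{E:conj}. \qed

\subsection{Proof of Theorem \ref{T:3}}\label{SS:ps}
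Let $\pi\le\eta_1\times\dots\times\eta_r\rtimes\mathbf 1$, where the letters $\eta_i$ have degree one and $\mathbf 1$ is the genuine character of the cover of rank zero. We say that $\pi$ has \emph{real exponent} $h_{\mfr p}/2$ if the numbers $\pm2n^*e(\eta_i)$, together with an extra $0$ when $N^\vee$ is odd, form the multiset
$$\bigcup_j\{p_j-1,\ p_j-3,\ \dots,\ 1-p_j\}.$$
It suffices to verify \eqref{E:cmp} for a tempered $\pi$ with this real exponent.

Fix $k\ge1$. For any letter $\xi$, put $g(\xi)=w(\xi)(\ell(\xi)-k)_+$ and $g'(\xi)=g(\xi)-g(\xi^-)$. Embed $\pi$ as in \eqref{E:Lang}. Since $e(\Delta_i)=0$, the sum of $g'$ over $\Delta_i$ or over $\Delta_i^*$ telescopes to $w(\Delta_i)(\ell(\Delta_i)-k)_+$. For $\pi_0$ we apply \eqref{E:upd} with $\pi_1=\mathbf 1$, and note that $J_{\mathbf 1}\ge0$ on the support of $g$ by Proposition \ref{P:pos}. Summation by parts then shows that the left side of \eqref{E:cmp} is at least
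$$\sum_{i=1}^r\big(g'(\eta_i)+g'(\eta_i^*)\big).$$

Let $\eta$ be one of the letters $\eta_i$ or $\eta_i^*$. By Proposition \ref{P:width}, $s(\eta)=1/w(\eta)\le1/n^*$. Also $2e(\eta)-k\in\frac1{n^*}\Z$. Hence $g'(\eta)$ equals $2$, $1$ or $0$ according as $2n^*e(\eta)$ is greater than, equal to or less than $n^*k$. The sum of these values over the string $p_j-1,\dots,1-p_j$ is $(p_j-n^*k)_+$. This proves \eqref{E:cmp}, and the theorem follows. \qed

\end{document}
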